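\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\ma}{{\mathfrak a}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\title[The Schr\"odinger-Robin operator and thin beams]{Determination of the
Schr\"odinger-Robin operator by asymptotic-incomplete spectral data:
a short proof by thin beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

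\begin{document}

\begin{abstract}
Choulli, Metidji and Soccorsi proved that the potential of a Robin Laplacian is
H\"older stably determined by the asymptotics of the eigenvalues and by the
boundary traces of all but finitely many eigenfunctions. We give a short
self-contained proof of their theorem, in which no oscillatory boundary integral
has to be estimated. When the operator is probed with a thin beam, the potential
contributes in proportion to the cross-section of the beam, and the missing
eigenfunctions only in proportion to its square. The argument works in any
bounded Lipschitz domain of dimension 3 or greater, and it also yields
Lipschitz stability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec-intro}

Let $\Om\subset\R^d$, $d\ge3$, be a bounded domain with Lipschitz boundary $\Ga$
and outward unit normal $\nu$. We study the operator $-\Delta+q$ in $\Om$ under
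the Robin condition $\partial_\nu u+\alpha u=0$ on $\Ga$, where
\[
q\in L^\sigma(\Om,\R),\quad \sigma:=\max(2,d/2),\qquad \alpha\in L^{d-1}(\Ga,\R).
\]
The coefficient $\alpha$ is fixed throughout, and $q$ is to be recovered from
spectral data.

\subsection{Spectral decomposition}
\label{sec-spec}

Write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the scalar product, linear in its
first argument, and the norm of $L^2(\Om)$. The operator is defined by the
Hermitian form
\[
\ma(u,v):=\int_\Om(\nabla u\cdot\nabla\overline v+qu\overline v)\dd x
+\int_\Ga\alpha u\overline v\dd s,\quad u,v\in V:=H^1(\Om).
\]
It is standard that, for large $\kappa>0$, the form $\ma+\kappa(\cdot,\cdot)$ is a
scalar product on $V$ equivalent to the usual one. (Split $q$ and $\alpha$ into
a bounded part and a part that is small in $L^{d/2}(\Om)$ and $L^{d-1}(\Ga)$,
respectively. Then use the Sobolev and trace inequalities, and the compactness
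of the trace from $V$ to $L^2(\Ga)$.) As $V$ is compactly embedded in
$L^2(\Om)$, there are eigenvalues $\la_1\le\la_2\le\ldots$ and an orthonormal
basis $(\phi_n)_{n\ge1}$ of $L^2(\Om)$, contained in $V$, with
\begin{equation}
\label{eig}
\ma(u,\phi_n)=\la_n(u,\phi_n),\quad u\in V.
\end{equation}
We fix any such basis and put $\psi_n:={\phi_n}_{|\Ga}\in L^2(\Ga)$. By
\eqref{eig}, the functions $(\la_n+\kappa)^{-1/2}\phi_n$ are orthonormal and
complete in $V$ for $\ma+\kappa(\cdot,\cdot)$. Parseval's identity in $L^2(\Om)$
and in $V$ therefore gives the absolutely convergent expansions
\begin{equation}
\label{par}
(u,v)=\sum_{n\ge1}(u,\phi_n)(\phi_n,v),\qquad
\ma(u,v)=\sum_{n\ge1}\la_n(u,\phi_n)(\phi_n,v),
\end{equation}
for $u,v\in L^2(\Om)$ and for $u,v\in V$, respectively.

\subsection{Main results}
\label{sec-main}

A tilde marks the objects attached to a second potential
$\tilde q\in L^\sigma(\Om,\R)$. Our assumption on the spectral data is that, for
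some $n_0\in\N:=\{1,2,\ldots\}$,
\begin{equation}
\label{hyp}
\psi_n=\tilde\psi_n\ \text{ for all }n\ge n_0,\qquad\text{and}\qquad
\delta:=\limsup_{n\to\infty}\lvert\la_n-\tilde\la_n\rvert<\infty .
\end{equation}
The purpose of this article is to give a simple proof of the following
statement.

\begin{theorem}
\label{thm1}
Assume \eqref{hyp}, and let the norms of $q$ and $\tilde q$ in $L^\sigma(\Om)$ be
at most $M$. Then
\[
\norm{q-\tilde q}_{H^{-1}(\Om)}\le C\delta^{\frac{2}{d+2}},
\]
where $C$ depends only on $\Om$ and $M$.
\end{theorem}

Theorem \ref{thm1} contains both theorems of Choulli, Metidji and Soccorsi
\cite{CMS2}. Their Theorem 1.1 is the case $n_0=1$ in a $C^{1,1}$ domain. Their
main result, Theorem 1.3, allows any $n_0$, but requires more smoothness of
$\Ga$, $\alpha$, $q$ and $\tilde q$, sign conditions on the coefficients, and a
curvature condition on $\Ga$. Metidji and Mokhtari \cite[Theorem 1.7]{MM} have
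already removed these extra requirements in $C^{1,1}$ domains.

We obtain Theorem \ref{thm1} from a bound on line integrals. Let $\varrho$ be
$\tilde q-q$ extended by zero to $\R^d$. For $\om\in\Sp^{d-1}$ and
$F\in L^1(\R^d)$, the X-ray transform
\[
X_\om F(y):=\int_\R F(y+t\om)\dd t,\quad y\in\om^\perp,
\]
belongs to $L^1(\om^\perp)$. In particular, $X_\om1_\Om(y)$ is the length of
$\Om\cap(y+\R\om)$.

\begin{theorem}
\label{thm2}
Assume \eqref{hyp}. Then, for every $\om\in\Sp^{d-1}$,
\begin{equation}
\label{xray}
\abs{X_\om\varrho}\le\delta\,X_\om1_\Om\quad\text{almost everywhere in }\om^\perp .
\end{equation}
\end{theorem}

In other words, the mean value of $\tilde q-q$ along almost every line through
$\Om$ lies in $[-\delta,\delta]$. Equality holds in \eqref{xray} when
$\tilde q-q$ is constant. As a byproduct, the exponent in Theorem \ref{thm1} can
be raised to $1$ and the a priori bound $M$ can be dropped.

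\begin{corollary}
\label{cor}
Assume \eqref{hyp}. Then, with $C$ depending only on $\Om$,
\[
\norm{q-\tilde q}_{H^{-1}(\Om)}\le\norm{\varrho}_{H^{-1/2}(\R^d)}\le C\delta .
\]
In particular, $q=\tilde q$ if $\la_n-\tilde\la_n\to0$.
\end{corollary}

\subsection{Remark on the missing traces}
\label{sec-remark}

The proofs in \cite{CMS2,MM} probe the operator with plane waves of frequency
$\tau\to\infty$. The Robin data of these waves have size $\tau$, so that each
missing eigenfunction contributes a term whose obvious bound is $O(1)$ instead
of $o(1)$. Both proofs go beyond this bound by using the oscillation of the wave
on $\Ga$. In \cite{CMS2} this takes a van der Corput inequality, which rests on
the Morse lemma and stationary phase, and which needs higher elliptic regularity
to be applied. In \cite{MM} it takes an average over frequencies and a
mean-square estimate.

Here the obvious bound is enough. We confine the wave to a tube of cross-section
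$\varepsilon$. The integral of $\varrho$ over the tube is of order $\varepsilon$.
A missing eigenfunction contributes a product of \emph{two} integrals over the
part of $\Ga$ inside the tube, which is $O(\varepsilon^2)$ for almost every
position of the axis. Dividing by $\varepsilon$ and shrinking the tube thus
removes the missing data.

There is a second simplification. In \cite{CMS2}, the series representing
$\varrho$ is reached by solving Robin problems at two spectral parameters,
expanding the difference of the solutions, and sending one parameter to
$-\infty$, with the help of several results of \cite{CMS1}. We sum the series
directly by \eqref{par}, and no boundary value problem has to be solved. Beyond
Subsection \ref{sec-spec}, our only tools are Green's formula, Lebesgue's
differentiation theorem and Plancherel's theorem.

\subsection{Selected bibliography}

Multidimensional Borg-Levinson theory starts with Nachman, Sylvester and Uhlmann
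\cite{NSU} and Novikov \cite{No}. For the Dirichlet condition, Isozaki \cite{I}
showed that finitely many data can be discarded, by means of a Born
approximation at complex energies. Lemma \ref{lem} below is a version of his
formula. Asymptotic data were treated by Choulli and Stefanov \cite{CS} and by
Kavian, Kian and Soccorsi \cite{KKS}; see \cite{KS} for unbounded potentials.
The Cauchy-Schwarz argument that produces $\delta$ in Step 1 below comes from
\cite{KKS} and is also used in \cite{CMS2}.

Concentrating waves near a line in order to reach the X-ray transform is a
classical device, used by Rakesh and Symes \cite{RS} for the wave equation. It
was combined with Isozaki's method, on simple manifolds, by Bellassoued,
Choulli, Dos Santos Ferreira, Kian and Stefanov \cite{BCDKS}. Our observation is
that this concentration also disposes of the missing Robin traces.

For the Robin condition, uniqueness from incomplete data in the smooth setting
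is due to Katchalov and Kurylev \cite{KK}, and unbounded potentials were studied
in \cite{CMS1,CMS2}. Apart from \cite{CMS2}, the work closest to ours is
\cite{MM}. It bounds the Fourier transform of $\varrho$ by $\abs{\Om}\delta$, and
deduces the inequality of Theorem \ref{thm1} with the exponent $2/d$. It also
covers an unknown coefficient $\alpha$, square summable differences
$\psi_n-\tilde\psi_n$, and $q\in L^{3/2}(\Om)$ when $d=3$. We do not address
these three extensions.

\subsection{Outline}

Section \ref{sec-pre} introduces the beams and proves Isozaki's formula for
them. Section \ref{sec-proof} proves Theorem \ref{thm2}, and then derives from
it Theorem \ref{thm1} and, independently, Corollary \ref{cor}.

\section{Preliminaries}
\label{sec-pre}

\subsection{Beams}

Fix $\om\in\Sp^{d-1}$ and write $x=y+t\om$ with $y\in\om^\perp$ and $t\in\R$. Fix
also a nonnegative $\chi\in C_0^\infty(\om^\perp)$, which we regard as a function
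of $x$ independent of $t$. For $\tau\ge1$, set
\[
k:=\tau+i\tau^{-1/2},\qquad z:=k^2,\qquad
u:=e^{ikt}\chi,\qquad v:=e^{i\overline kt}\chi,
\]
so that $u\overline v=\chi^2$. The number $k$ is chosen in such a way that, as
$\tau\to\infty$,
\begin{equation}
\label{lim}
\im z=2\tau^{1/2}\to\infty,\qquad\text{while}\qquad
\lvert e^{ikt}\rvert,\ \lvert e^{i\overline kt}\rvert\to1
\ \text{ uniformly on }\overline\Om .
\end{equation}
Since $\chi$ does not depend on $t$, we have
\begin{align*}
f&:=(-\Delta+q-z)u=e^{ikt}(q\chi-\Delta\chi),\\
g&:=(-\Delta+q-\overline z)v=e^{i\overline kt}(q\chi-\Delta\chi).
\end{align*}
As $q\in L^2(\Om)$, both $\norm f$ and $\norm g$ stay bounded when
$\tau\to\infty$.

\subsection{Isozaki's asymptotic formula}

The traces enter through the numbers
\begin{equation}
\label{def}
b_n:=\int_\Ga(\partial_\nu u+\alpha u)\overline{\psi_n}\dd s,\qquad
c_n:=\int_\Ga\overline{(\partial_\nu v+\alpha v)}\,\psi_n\dd s,\qquad
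S_n:=\frac{b_nc_n}{\la_n-z}.
\end{equation}
The integrals exist because $\alpha,\psi_n\in L^2(\Ga)$. Green's formula gives
$\ma(u,\phi_n)=(f+zu,\phi_n)+b_n$ and
$\ma(v,\phi_n)=(g+\overline zv,\phi_n)+\overline{c_n}$. By \eqref{eig}, this means
that
\begin{equation}
\label{green}
b_n=(\la_n-z)(u,\phi_n)-(f,\phi_n),\qquad
c_n=(\la_n-z)(\phi_n,v)-(\phi_n,g).
\end{equation}
We define $\tilde f$, $\tilde g$, $\tilde b_n$, $\tilde c_n$ and $\tilde S_n$ from
$\tilde q$ in the same way, with the same $u$, $v$ and $z$.

\begin{lemma}
\label{lem}
The series $\sum S_n$ and $\sum\tilde S_n$ converge absolutely, and
\[
\int_\Om\varrho\chi^2\dd x=\lim_{\tau\to\infty}\sum_{n\ge1}(S_n-\tilde S_n).
\]
\end{lemma}

\begin{proof}
Insert \eqref{green} in $S_n$ and expand the product. The four resulting series
converge absolutely, and \eqref{par} sums three of them:
\[
\sum_{n\ge1}S_n=\ma(u,v)-z(u,v)-(f,v)-(u,g)
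+\sum_{n\ge1}\frac{(f,\phi_n)(\phi_n,g)}{\la_n-z}.
\]
Since $\abs{\la_n-z}\ge\im z$, the last sum has modulus at most
$\norm f\norm g/\im z$, which tends to $0$. When $q$ is replaced by $\tilde q$,
the term $z(u,v)$ is unchanged, and $I:=(\varrho u,v)=\int_\Om\varrho\chi^2\dd x$
is added to each of $\ma(u,v)$, $(f,v)$ and $(u,g)$. Hence
$\sum(S_n-\tilde S_n)=-I+I+I+o(1)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}, and Corollary \ref{cor}}
\label{sec-proof}

\subsection{Proof of Theorem \ref{thm2}}

Fix $N\ge n_0$ and put
$\delta_N:=\sup_{n\ge N}\lvert\la_n-\tilde\la_n\rvert<\infty$. We cut the series
of Lemma \ref{lem} at $N$. The limits are taken in the following order: first
$\tau\to\infty$, then the beam shrinks, and last $N\to\infty$.

\medskip

\noindent{\it Step 1: the indices $n\ge N$.} For these, $\psi_n=\tilde\psi_n$, so
$b_n=\tilde b_n$ and $c_n=\tilde c_n$ by \eqref{def}. Thus
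\[
S_n-\tilde S_n=(\tilde\la_n-\la_n)\,\frac{b_n}{\la_n-z}\,
\frac{\tilde c_n}{\tilde\la_n-z}.
\]
By \eqref{green} and \eqref{par}, the two fractions have $\ell^2$ norms at most
$\norm u+\norm f/\im z$ and $\norm v+\norm{\tilde g}/\im z$, respectively. Both
bounds tend to $\norm\chi$ by \eqref{lim}. The Cauchy-Schwarz inequality gives
\begin{equation}
\label{tail}
\limsup_{\tau\to\infty}\sum_{n\ge N}\lvert S_n-\tilde S_n\rvert
\le\delta_N\int_\Om\chi^2\dd x .
\end{equation}

\medskip

\noindent{\it Step 2: the indices $n<N$.} On $\Ga$ we have
\[
\partial_\nu u+\alpha u
=e^{ikt}\bigl(ik(\om\cdot\nu)\chi+\partial_\nu\chi+\alpha\chi\bigr),
\]
and the same holds for $v$ with $\overline k$ in place of $k$. Taking absolute
values under the integrals in \eqref{def} and using \eqref{lim}, we find that
$\abs{b_n}$ and $\abs{c_n}$ are at most $\tau\int_\Ga\chi\abs{\psi_n}\dd s+o(\tau)$.
Since $\abs{\la_n-z}/\tau^2\to1$ for fixed $n$,
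\[
\limsup_{\tau\to\infty}\abs{S_n}\le\Bigl(\int_\Ga\chi\abs{\psi_n}\dd s\Bigr)^2,
\]
and likewise for $\tilde S_n$. Define a finite Borel measure on $\om^\perp$,
independent of $\chi$, by
\[
\mu(E):=\sum_{n<N}\int_{\Ga\cap(E+\R\om)}
\bigl(\lvert\psi_n\rvert+\lvert\tilde\psi_n\rvert\bigr)\dd s .
\]
A sum of squares of nonnegative numbers is at most the square of their sum, so
\begin{equation}
\label{head}
\limsup_{\tau\to\infty}\sum_{n<N}\lvert S_n-\tilde S_n\rvert
\le\Bigl(\int_{\om^\perp}\chi\dd\mu\Bigr)^2 .
\end{equation}

\medskip

\noindent{\it Step 3: shrinking the beam.} By Lemma \ref{lem}, \eqref{tail},
\eqref{head} and Fubini's theorem, every nonnegative
$\chi\in C_0^\infty(\om^\perp)$ satisfies
\begin{equation}
\label{key}
\abs{\int_{\om^\perp}\chi^2X_\om\varrho\dd y}
\le\delta_N\int_{\om^\perp}\chi^2X_\om1_\Om\dd y
+\Bigl(\int_{\om^\perp}\chi\dd\mu\Bigr)^2 .
\end{equation}
We apply Lebesgue's differentiation theorem in $\om^\perp\simeq\R^{d-1}$, for
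integrable functions and for finite Borel measures
\cite[Theorems 3.20 and 3.22]{Fo}. It says that almost every $y_0\in\om^\perp$ is
a Lebesgue point of $X_\om\varrho$ and of $X_\om1_\Om$, and is such that
$r^{1-d}\mu(B(y_0,r))$ has a finite limit as $r\to0$. (The measure $\mu$ need not
be absolutely continuous for this.) For such a point $y_0$, take
\[
\chi(y):=r^{-\frac{d-1}{2}}\,\theta\Bigl(\frac{y-y_0}{r}\Bigr),
\]
where $\theta\ge0$ is smooth, compactly supported in the open unit ball of
$\om^\perp$, and $\int\theta^2\dd y=1$. As $r\to0$, the first two integrals in
\eqref{key} tend to $X_\om\varrho(y_0)$ and $X_\om1_\Om(y_0)$, whereas
\[
\Bigl(\int_{\om^\perp}\chi\dd\mu\Bigr)^2
\le(\max\theta)^2\,r^{1-d}\mu(B(y_0,r))^2=O(r^{d-1}).
\]
Therefore $\abs{X_\om\varrho}\le\delta_NX_\om1_\Om$ almost everywhere. This holds
for each integer $N\ge n_0$, and $\delta_N\to\delta$, which proves \eqref{xray}.
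\qed

\subsection{Proof of Theorem \ref{thm1}}

Let $\hat\varrho(\xi):=\int_{\R^d}e^{-i\xi\cdot x}\varrho(x)\dd x$. By Fubini's
theorem,
\begin{equation}
\label{slice}
\hat\varrho(\xi)=\int_{\om^\perp}e^{-i\xi\cdot y}X_\om\varrho(y)\dd y,
\quad\xi\in\om^\perp .
\end{equation}
Every $\xi$ is orthogonal to some $\om$, so \eqref{xray} gives
$\abs{\hat\varrho}\le\abs\Om\delta$ on $\R^d$. We finish as in \cite{CMS2}. Since
$\sigma\ge2$, we have $\norm\varrho\le2\abs\Om^{1/2-1/\sigma}M$. Use the first bound
for $\abs\xi<R$, and the second one with Plancherel's theorem for $\abs\xi\ge R$:
\[
\norm{q-\tilde q}_{H^{-1}(\Om)}^2
\le(2\pi)^{-d}\int_{\R^d}\frac{\abs{\hat\varrho(\xi)}^2}{1+\abs\xi^2}\dd\xi
\le C\bigl(R^d\delta^2+R^{-2}\bigr),\quad R>0,
\]
where $C$ depends only on $\Om$ and $M$. Take $R=\delta^{-2/(d+2)}$ if
$\delta>0$, and let $R\to\infty$ if $\delta=0$. \qed

\subsection{Proof of Corollary \ref{cor}}

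The first inequality follows by extending functions of $H^1_0(\Om)$ by zero. For
the second one we repeat the classical $L^2$ computation for the X-ray transform
(see \cite[Chapter II]{Na}). The function $X_\om1_\Om$ is bounded by $\diam\Om$
and has integral $\abs\Om$. Hence \eqref{slice}, Plancherel's theorem in
$\om^\perp$ and \eqref{xray} give
\[
\int_{\om^\perp}\abs{\hat\varrho}^2\dd\xi
=(2\pi)^{d-1}\int_{\om^\perp}\abs{X_\om\varrho}^2\dd y
\le(2\pi)^{d-1}\abs\Om(\diam\Om)\,\delta^2,\quad\om\in\Sp^{d-1}.
\]
Next, for every Borel function $F\ge0$ on $\R^d$,
\[
\int_{\Sp^{d-1}}\int_{\om^\perp}F(\xi)\dd\xi\dd\om
=\lvert\Sp^{d-2}\rvert\int_{\R^d}\frac{F(\xi)}{\abs\xi}\dd\xi .
\]
Indeed, averaging $F$ over rotations changes neither side, and for radial $F$
the identity is immediate in polar coordinates. With $F=\abs{\hat\varrho}^2$, we
obtain
\[
\norm\varrho_{H^{-1/2}(\R^d)}^2
\le(2\pi)^{-d}\int_{\R^d}\frac{\abs{\hat\varrho(\xi)}^2}{\abs\xi}\dd\xi
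\le\frac{\lvert\Sp^{d-1}\rvert}{2\pi\lvert\Sp^{d-2}\rvert}\,
\abs\Om(\diam\Om)\,\delta^2 ,
\]
which is the claimed estimate. \qed

\end{document}
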